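# Global classical solutions of the semiconductor drift–diffusion equations in three-dimensional heterostructures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study van Roosbroeck's system on Lipschitz domains with mixed boundary conditions. All material parameters, including the band edges, are only bounded and measurable. In every dimension we construct classical solutions and prove that they are unique among bounded weak solutions. No $W^{1,q}$ elliptic regularity is assumed. For Fermi–Dirac statistics in three dimensions the solutions are global. We also obtain large-data global solutions with avalanche generation, and bounds uniform in time at arbitrary applied voltage.

## 1. Introduction

The unknowns are the chemical potentials $v=(v_1,\dots,v_N)$ and the electrostatic potential $\psi$. With charges $z_k\in\mathbb R$ and quasi-Fermi levels $\varphi_k=v_k+z_k\psi$, the system is
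$$
\begin{gathered}
\partial_tu_k+\operatorname{div}j_k=R_k,\qquad -\operatorname{div}(\varepsilon\nabla\psi)=\mathfrak d+\sum_kz_ku_k,\\
u_k=f_k(x,v_k),\qquad j_k=-a_k(x,v_k)\nabla\varphi_k .
\end{gathered}
$$
The main example is
$$
f_k=Z_k(x)\,\mathcal F(v_k+b_k(x)),\qquad a_k=\mu_k(x)\,\mathcal G(v_k+b_k(x)).\tag{1}
$$
Here $\mathcal F$ is the exponential (Boltzmann statistics) or the Fermi–Dirac integral of order $1/2$, and the $b_k$ are the band edges. The choice $\mathcal G=\mathcal F$ is customary, while [KNR] argues that $\mathcal G=\mathcal F'$ is the appropriate one.

### 1.1 Known results

*Classical solutions.* Kaiser, Neidhardt and Rehberg [KNR] constructed solutions for which $\partial_tu_k$ and $\operatorname{div}j_k$ are functions, locally in time and in two dimensions. They name two obstacles.

- In three dimensions their method needs the elliptic operators to be isomorphisms $W^{1,q}\to W^{-1,q}$ for some $q>3$.
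- For non-exponential statistics, discontinuous band edges "seem to be an obstacle in whatever approach".

Disser–Rehberg [DR] and Meinlschmidt–Rehberg [MR] proved local well-posedness in three dimensions assuming such a $q>3$. This assumption goes back to the uniqueness theorem for Fermi–Dirac statistics in [GG2]. It typically fails when three materials meet at an edge [DR].

*Weak solutions.* Global weak solutions go back to Gajewski and Gröger [GG1, GG2]; see [GG3, GH] for two-dimensional heterostructures and [HJP] for a recent Fermi–Dirac model. Gajewski and Skrypnik [GS] obtained unique bounded global weak solutions in higher dimensions, with Fermi–Dirac statistics and nonsmooth coefficients, under structural conditions. Their theory covers neither discontinuous band edges nor avalanche generation (see [KNR, DR]). Griepentrog and Recke [GR] gave a local theory of Hölder continuous weak solutions in any dimension, for equations in which the quantity under the time derivative is linear in the unknown.

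*Avalanche generation.* Seidman's treatment [S] excludes mixed boundary conditions. With mixed conditions the known results are local in time [N, DR], and [DR] remarks that global existence cannot be expected in general. He [He] recently proved global existence for a related gas discharge model with equal constant diffusivities in an $H^2$-regular geometry.

*Bounds uniform in time* are known for homogeneous materials [FI], and for a two-dimensional three-species model near equilibrium boundary data [JN].

### 1.2 Hypotheses

**(H1)** $\Omega\subset\hat\Omega\subset\mathbb R^d$, $d\ge2$, are bounded Lipschitz domains. The carriers live in $\Omega$, and $\psi$ lives in $\hat\Omega$. The Dirichlet parts $\hat D\subset\partial\hat\Omega$ and $D_k\subset\hat D\cap\partial\Omega$ are closed and may be empty. Each such set $D$ satisfies $\mathcal H^{d-1}(D\cap B_\rho(x))\ge c\rho^{d-1}$ for $x\in D$ and $\rho\le1$.

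Let $\hat V$ and $V_k$ be the corresponding $H^1$ spaces with zero trace. Let $\Sigma\supset\partial\Omega\cup\partial\hat\Omega$ be a finite union of compact Lipschitz hypersurfaces in the closure of $\hat\Omega$, and put $\nu=dx+\mathcal H^{d-1}|_\Sigma$. This measure allows for surface charges and surface reactions.

**(H2)** $\varepsilon$ is measurable, symmetric, bounded and uniformly elliptic. The surface capacity $\varepsilon_\Gamma\ge0$ is bounded, and $\hat D\ne\emptyset$ or $\varepsilon_\Gamma\not\equiv0$. The functions $f_k(x,s)$ and matrices $a_k(x,s)$ are measurable in $x$ and $C^2$ in $s$. For $s$ in bounded sets, they and their first two $s$-derivatives are bounded, $f_k':=\partial_sf_k\ge c>0$, and $a_k$ is uniformly elliptic.

**(H3)** $R_k=R_k(x,v,\xi)$, where $\xi=(\nabla v,\nabla\psi)$, is Borel in $x$ and independent of $\xi$ for $x\in\Sigma$. The function $R_k(\cdot,0,0)$ is bounded, and for $|v|,|\bar v|\le M$,
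$$
|R_k(x,v,\xi)-R_k(x,\bar v,\bar\xi)|\le C_M\big[(1+|\bar\xi|)^2|v-\bar v|+(1+|\bar\xi|)|\xi-\bar\xi|\big].
$$

**(H4)** The boundary data $v^D,\psi^D$ are $C^2$ functions of $t\ge0$ with values in the Lipschitz functions, and $\mathfrak d\in C^2([0,\infty);L^\infty(\nu))$. The initial value $v^0$ is Hölder continuous, with $v_k^0=v_k^D(0)$ on $D_k$.

A *bounded weak solution* on $[0,T]$ is a bounded $v$ with $v_k-v_k^D\in L^2(0,T;V_k)$, $u_k\in H^1(0,T;V_k^*)$ and $u_k(0)=f_k(\cdot,v^0_k)$, such that for a.e. $t$ we have $\psi-\psi^D\in\hat V$ and
$$
\langle\partial_tu_k,\zeta\rangle-\int_\Omega j_k\cdot\nabla\zeta=\int_{\bar\Omega}R_k\zeta\,d\nu\qquad(\zeta\in V_k),
$$
$$
\langle P\psi,\zeta\rangle:=\int_{\hat\Omega}\varepsilon\nabla\psi\cdot\nabla\zeta+\int_{\partial\hat\Omega}\varepsilon_\Gamma\psi\zeta=\sum_kz_k\int_\Omega u_k\zeta+\int\mathfrak d\,\zeta\,d\nu\qquad(\zeta\in\hat V).
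$$

### 1.3 New results

**Theorem 1.** Assume (H1)–(H4). There are $T^*\in(0,\infty]$ and $v\in C([0,T^*)\times\bar\Omega)$, a bounded weak solution on each $[0,T]$ with $T<T^*$, with the following properties.

1. For each compact interval $I\subset(0,T^*)$ there is $\alpha>0$ such that $v,\psi\in C^1(I;H^1\cap C^\alpha)$, $u_k\in C^1(I;L^\infty)$ and $j_k\in C^1(I;L^2)$.
2. If a bounded weak solution exists on $[0,T]$, then $T<T^*$ and that solution equals $v$.
3. If $T^*<\infty$, then $v$ is unbounded.

Suppose there is no reaction on interior interfaces. Then $\operatorname{div}j_k=R_k-\partial_tu_k$ lies in $C(I;L^2)$, and in $C(I;L^\infty)$ if $R_k$ does not depend on $\xi$. Gauss' theorem therefore gives the integral balance law on every Lipschitz subdomain, which was the goal of [KNR].

For global results we specify the statistics and the reactions.

**(S)** For all $k$, $f_k(x,-\infty)=0$, $f_k'(x,s)\asymp m(s)$, and $a_k(x,s)/g(s)$ is uniformly bounded and elliptic. Here $m=g=e^s$ for $s\le0$, and for $s\ge0$ one of the following holds.

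| Case | $m$ | $g$ | Meaning in (1) |
|---|---|---|---|
| (F) | $(1+s)^{1/2}$ | $(1+s)^{3/2}$ | Fermi–Dirac, $\mathcal G=\mathcal F$ |
| (F′) | $(1+s)^{1/2}$ | $(1+s)^{1/2}$ | Fermi–Dirac, $\mathcal G=\mathcal F'$ |
| (B) | $e^s$ | $e^s$ | Boltzmann |

Thus $b_k$, $\log Z_k$ and the uniformly elliptic matrices $\mu_k$ in (1) may be arbitrary bounded measurable functions. Put
$$
n(s)=\int_{-\infty}^sm,\quad \Gamma(s)=\int_{-\infty}^sg,\quad n_k=n(v_k)\asymp u_k,\quad U=1+\sum_kn_k,\quad J=\sum_k|j_k|.
$$

**(G)** $z_1=1$, $z_2=-1$, $R_1=R_2=R$, and $R_k=0$ for $k\ge3$. For some $\kappa\ge0$,
$$
\begin{aligned}
&-CUn_1n_2\le R\le CU+\kappa J&&\text{off }\Sigma,\\
&-Cn_1n_2\le R\le C,\quad (v_1+v_2)R\le0&&\text{on }\Sigma .
\end{aligned}
$$

With $\kappa=0$, (H3) and (G) cover Shockley–Read–Hall, Auger and spontaneous radiative recombination, and bounded optical generation. With $\kappa>0$ they also cover avalanche generation $\sum_k\kappa_k(x,\nabla\psi)|j_k|$, where $0\le\kappa_k\le\kappa$ is Lipschitz in the field. An example is $\kappa_k=\kappa e^{-b/|\nabla\psi|}$.

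Call the device *ohmic bipolar* if $N=2$, $\hat\Omega=\Omega$, $D_1=D_2=\hat D\neq\emptyset$ and $\varepsilon_\Gamma=0$.

**Theorem 2.** Assume (H1)–(H4), (S) and (G). Then $T^*=\infty$ in each of these cases:

- (a) $d\le3$, case (F), and $\kappa=0$;
- (b) $d\le3$, case (F′), and $\kappa$ arbitrary;
- (c) $d=2$, case (B), $\kappa$ arbitrary, and the device is ohmic bipolar.

**Theorem 3.** Assume (H1)–(H4), (S) and (G) for an ohmic bipolar device in case (F), with $d\le3$. Let the data in (H4) and their two time derivatives be bounded on $[0,\infty)$. There is $\kappa_0>0$, depending only on the geometry, $\varepsilon$ and the constants in (S), such that for $\kappa\le\kappa_0$ we have $T^*=\infty$ and
$$
\limsup_{t\to\infty}\|v(t)\|_{C^\sigma(\bar\Omega)}\le M,
$$
with $\sigma>0$ and $M$ independent of $v^0$.

Theorem 1 removes both obstacles named in [KNR]. To my knowledge, Theorems 2 and 3 give the first global classical solutions for general three-dimensional heterostructures, and the first large-data global solutions with avalanche generation and mixed boundary conditions.

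We do not decide global existence for (B) in three dimensions, or for (F) with large $\kappa$. For those cases we prove Theorem 1 and the criterion in Proposition 6.

Three ideas drive the proofs. Morrey norms truncated at the scale $\sqrt t$ replace $W^{1,q}$. Linearizing under the time derivative means that $f_k$ is never differentiated in $x$. Finally, the dissipation is coercive even when the two species see unrelated materials (Lemma 7). Morrey spaces were used for nonsmooth drift–diffusion problems in [GR]. Other classical techniques are credited where they occur.

## 2. Notation and a form bound

In §§2–4, $(D,V)$ is one of the pairs $(D_k,V_k)$. The results apply equally on $\hat\Omega$. For $x\in\bar\Omega$ and $\rho\le1$ put
$$
\Omega_\rho=\Omega\cap B_\rho(x),\qquad V_\rho(x)=\{\zeta\in V:\zeta=0\text{ off }B_\rho(x)\},\qquad\|w\|_{(\rho)}=\|\nabla w\|_2+\rho^{-1}\|w\|_2 .
$$
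We use the following standard consequences of (H1). There are $r_0>0$ and $N_0\ge1$ such that for $\rho\le r_0$ we have $|\Omega_\rho|\asymp\rho^d$, $\|\zeta\|_{(\rho)}\lesssim\|\nabla\zeta\|_2$ on $V_\rho(x)$, and
$$
\inf_{c\in\mathbb R}\|w-c\|_{L^2(\Omega_\rho)}\lesssim\rho\|\nabla w\|_{L^2(\Omega_{N_0\rho})}.\tag{2}
$$
One may take $c=0$ in (2) if $B_\rho$ meets $D$ and $w=0$ on $D\cap B_{N_0\rho}$.

For $\alpha,\beta\in(0,1]$ and $r\le1$ define
$$
|F|_r=\sup_{x,\ \rho\le r}\rho^{1-\frac d2-\alpha}\|F\|_{L^2(\Omega_\rho)},\qquad[G]_{\beta,r}=\sup_{x,\ \rho\le r}\rho^{2-d-\beta}\int_{\bar\Omega\cap B_\rho}|G|\,d\nu .
$$
Quantities defined only almost everywhere in $\Omega$, such as gradients, are set to zero on $\Sigma$. Then $[FF']_{2\alpha,r}\le|F|_r|F'|_r$ for such quantities, and $[1]_{1,1}<\infty$. Morrey's lemma, which follows from (2), gives
$$
\|w\|_\infty\lesssim r^{\alpha-1}|w|_r+r^\alpha|\nabla w|_r,\qquad\|w\|_{C^\alpha}\lesssim|w|_1+|\nabla w|_1 .\tag{3}
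$$

The next lemma is a classical inequality of Kato–Adams type.

**Lemma 1.** For $w\in H^1(\Omega)$ and $\rho\le1$,
$$\int|G|w^2\,d\nu\lesssim[G]_{\beta,\rho}\,\rho^\beta\|w\|_{(\rho)}^2.$$

*Proof.* By extension, density and a partition of unity at scale $\rho$, it suffices to treat smooth $w$ supported in a ball $B$ of radius $\rho$. From $|w(x)|\lesssim\int|\nabla w(y)||x-y|^{1-d}dy$ and Cauchy–Schwarz,
$$
w(x)^2\lesssim\rho^{\beta/2}\int|\nabla w(y)|^2|x-y|^{2-d-\beta/2}dy .
$$
Summing over dyadic annuli gives $\int_B|G(x)||x-y|^{2-d-\beta/2}d\nu(x)\lesssim[G]_{\beta,\rho}\rho^{\beta/2}$. ∎

By Cauchy–Schwarz it follows that, for $\zeta\in V_\rho(x)$ and $\delta\le\rho$,
$$
\int|G\zeta|\,d\nu\lesssim[G]_{\beta,\rho}\,\delta^{\beta/2}\rho^{\frac d2-1+\frac\beta2}\|\zeta\|_{(\delta)}.\tag{4}
$$

## 3. A De Giorgi lemma with a rough nonlinear capacity

Fix $(t_0,x_0)$ and $r\le r_0$, and write $Q_\rho=(t_0-\rho^2,t_0]\times\Omega_\rho(x_0)$. Let $y\in H^1(t_0-r^2,t_0;H^1(\Omega))$ and consider
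$$
\int m(x,y)\,\partial_ty\,\zeta+\int a(t,x)\nabla y\cdot\nabla\zeta=\langle\ell(t),\zeta\rangle,\qquad\zeta\in V_r(x_0).\tag{5}
$$
Here $\Lambda^{-1}\le m\le\Lambda$, and $a$ is bounded and elliptic with constant $\Lambda$.

Let $\|\ell\|_{x,\rho}$ be the norm of $\ell$ on $(V_\rho(x),\|\cdot\|_{(\rho)})$. We assume
$$
\rho^{-d}\int_{t-\rho^2}^t\|\ell\|_{x,\rho}^2\le K^2(\rho/r)^{2\alpha}\tag{6}
$$
whenever $x\in\bar\Omega$ and $(t-\rho^2,t]\times B_\rho(x)\subset(t_0-r^2,t_0]\times B_r(x_0)$.

**Lemma 2.** The constants below depend only on $\Lambda$, $\alpha$ and the geometry.

(a) Suppose $y\le0$ on $D\cap B_r$, and (5) holds with "$\le$" for those $\zeta\ge0$ that vanish where $y\le0$. Then
$$
\operatorname*{ess\,sup}_{Q_{r/2}}y\lesssim\Big(r^{-d-2}\iint_{Q_r}y_+^2\Big)^{1/2}+K .
$$
The bounds on $m$ and $a$ are needed only for positive values of $y$.

(b) Suppose $y$ is bounded and satisfies (5), and $|\partial_sm|\operatorname{osc}_{Q_r}y\le\Lambda$. Suppose that for $\rho\le r$ the trace of $y$ on $D$ has oscillation at most $K(\rho/r)^\alpha$ in $Q_\rho$. Then for some $\sigma>0$,
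$$
\operatorname{osc}_{Q_\rho}y\lesssim(\rho/r)^\sigma(\operatorname{osc}_{Q_r}y+K).
$$

*Proof of (a).* We iterate on cylinders shrinking to a point, in the manner of Kilpeläinen and Malý. Take a Lebesgue point in $Q_{r/2}$, and let $Q^i$ be the backward cylinder at that point with radius $\rho_i=2^{-i-1}r$. Put
$$
\delta_i=2^{-\alpha i}\delta,\qquad k_0=0,\qquad k_{i+1}=k_i+\delta_i,\qquad E_i=\rho_i^{-d-2}\iint_{Q^i}(y-k_i)_+^2 .
$$
Let $\chi$ be a parabolic cutoff for $Q^{i+1}\subset Q^i$, and let $W=\chi(y-k_i)_+$. Test with $\chi W$. Since $\int_k^ym(x,s)(s-k)_+ds\asymp(y-k)_+^2$, we get
$$
\sup_t\|W\|_2^2+\int\|W\|_{(\rho_i)}^2dt\lesssim\rho_i^d\,(E_i+K^24^{-\alpha i}).
$$
The inequality $\|W\|_{2+4/d}^{2+4/d}\lesssim\|W\|_{H^1}^2\|W\|_2^{4/d}$, followed by the Hölder and Chebyshev inequalities, gives
$$
E_{i+1}\le C(E_i/\delta_i^2)^{2/(d+2)}(E_i+K^24^{-\alpha i}).
$$
Choose $\eta$ with $8C\eta^{2/(d+2)}\le1$, and take $\delta^2=(E_0+K^2)/\eta$. By induction $E_i\le\eta\delta_i^2\to0$. Hence $y\le\lim k_i\lesssim\delta$ at the chosen point.

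*Proof of (b).* Put $N_1=8N_0^2$. By the usual iteration it suffices to find $A$ and $\eta$ such that, for $N_1\rho\le r$,
$$
\omega:=\operatorname{osc}_{Q_{N_1\rho}}y>AK(N_1\rho/r)^\alpha\quad\Longrightarrow\quad\operatorname{osc}_{Q_{\rho/2}}y\le(1-\eta/2)\,\omega .
$$
Rescale so that $\rho=1$, $t_0=0$, and $y$ has infimum $0$ and supremum $1$ on $Q_{N_1}$. Then $K$ is replaced by $1/A$. Take $\eta<1/4$ and $A\ge1/\eta$. After replacing $y$ by $1-y$ if necessary, one of the following holds.

- Case I: $B_{4N_0}$ misses $D$, and $y(-1,\cdot)\ge1/2$ on half of $\Omega_1$.
- Case II: $B_{4N_0}$ meets $D$, and $y\ge1/4$ on $D$ throughout $Q_{N_1}$.

We adapt Moser's logarithmic estimate. Put
$$
\Xi=\log_+\frac{1/4+\eta}{y+\eta}\le b:=\log\Big(1+\frac1{4\eta}\Big),\qquad\theta(s)=\Big(\frac1{s+\eta}-\frac1{1/4+\eta}\Big)_+ .
$$
Let $m_0=m(\cdot,0)$. Since $m$ is Lipschitz in $s$,
$$
\int_y^1m(x,s)\theta(s)\,ds=m_0(x)\,\Xi+O(1)\quad\text{uniformly in }\eta .
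$$
Test (5) with $-\theta(y)\chi^2$, where $\chi(x)$ is a cutoff supported in $B_{4N_0}$ in Case I and in $B_{N_1}$ in Case II. The test function has $H^1$ norm $\lesssim\eta^{-1}(1+\|\chi\nabla\Xi\|_2)$. For $-1\le t\le0$ we obtain
$$
\int m_0\Xi(t)\chi^2+c\int_{-1}^t\!\int\chi^2|\nabla\Xi|^2\le\int m_0\Xi(-1)\chi^2+C,\tag{7}
$$
with $C$ independent of $\eta$.

In Case II, (2) and (7) give $\iint_{Q_1}\Xi^2\lesssim b$.

In Case I, first take $\chi=1$ on $B_1$, supported in $B_2$. By (7), the mean $\bar\Xi(t)$ with weight $m_0\chi^2$ is at most $(1-c)b+C$. Next take $\chi=1$ on $B_{2N_0}$. Then (2) and (7) give $\iint_{Q_1}(\Xi-\bar\Xi)^2\lesssim b$.

On $\{y<\eta\}$ we have $\Xi\ge b-\log2$. So in both cases $|Q_1\cap\{y<\eta\}|\lesssim1/b$ for small $\eta$. Part (a), applied to $\eta-y$, gives
$$\eta-y\le C\eta b^{-1/2}+C/A\quad\text{on }Q_{1/2}.$$
This is at most $\eta/2$ if $\eta$ is small and then $A$ is large. ∎

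## 4. Linear theory

Let $m=m(x)$ and $a=a(x)$ obey the same bounds, and let $L=-\operatorname{div}a\nabla:V\to V^*$.

Suppose $w\in V$ and $Lw$ vanishes on $V_\rho(x)$, with $\rho\le r_0$. Then there is $\alpha_0\in(0,1)$, depending only on $\Lambda$ and the geometry, such that for $0<\theta<1$,
$$
\|w\|_{L^2(\Omega_{\theta\rho})}\lesssim\theta^{d/2}\|w\|_{L^2(\Omega_\rho)},\qquad\|\nabla w\|_{L^2(\Omega_{\theta\rho})}\lesssim\theta^{\frac d2-1+\alpha_0}\|\nabla w\|_{L^2(\Omega_\rho)}.\tag{8}
$$
The first bound is Lemma 2(a) for $\pm w$. For the second, we may assume $\theta$ is small. Subtract a constant from $w$ if $B_{\rho/N_0}$ misses $D$. Then (2) and Lemma 2 give
$$\operatorname{osc}_{\Omega_{2\theta\rho}}w\lesssim\theta^{\alpha_0}\rho^{1-d/2}\|\nabla w\|_{L^2(\Omega_\rho)}.$$
Now apply Caccioppoli's inequality on $B_{2\theta\rho}$. If this ball meets $D$, then $|w|$ is bounded there by its oscillation. Otherwise a constant may be subtracted.

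For $\lambda$ in a sector $|\arg\lambda|\le\pi/2+\vartheta$, with $\vartheta=\vartheta(\Lambda)>0$, we have the coercivity estimate
$$|\langle(\lambda m+L)w,\bar w\rangle|\gtrsim\|w\|^2_{(\delta)},\qquad\delta=|\lambda|^{-1/2}.$$

**Lemma 3.** Let $\alpha<\alpha_0$, let $\lambda$ lie in this sector, and let $\delta\le r\le1$. Suppose $\ell\in V^*$ satisfies
$$
|\langle\ell,\zeta\rangle|\le A\rho^{\frac d2-1+\alpha}\|\zeta\|_{(\min(\rho,\delta))}\qquad(x\in\bar\Omega,\ \rho\le r,\ \zeta\in V_\rho(x)).
$$
Then $w=(\lambda m+L)^{-1}\ell$ satisfies $|\nabla w|_r+\delta^{-1}|w|_r\lesssim A$.

*Proof.* Fix $x$ and put $\Phi(\rho)=\|\nabla w\|_{L^2(\Omega_\rho)}+\delta^{-1}\|w\|_{L^2(\Omega_\rho)}$.

For $\delta\le\rho\le r$ use the Agmon weight $\omega=\exp(-c|\cdot-x|/\rho)$. For small $c$, coercivity gives $\|\omega w\|_{(\delta)}^2\lesssim|\langle\ell,\omega^2\bar w\rangle|$. Split the test function by a partition of unity at scale $\rho$, with centres $x_i$. Since $\sum_i\omega(x_i)\lesssim1$, the right side is $\lesssim A\rho^{d/2-1+\alpha}\|\omega w\|_{(\delta)}$. Thus $\Phi(\rho)\lesssim A\rho^{d/2-1+\alpha}$.

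For $\rho\le\min(\delta,r_0)$, let $w_2\in V_\rho(x)$ solve $Lw_2=\ell-\lambda mw$ on $V_\rho(x)$. Then
$$\|w_2\|_{(\rho)}\lesssim A\rho^{d/2-1+\alpha}+(\rho/\delta)\Phi(\rho).$$
Apply (8) to the real and imaginary parts of $w-w_2$. This yields
$$
\Phi(\theta\rho)\le C\big(\theta^{\frac d2-1+\alpha_0}+\rho/\delta\big)\Phi(\rho)+CA\rho^{\frac d2-1+\alpha}.
$$
Campanato's iteration, started at a small fixed multiple of $\delta$, extends the bound on $\Phi$ to all smaller radii. ∎

By (4), for $\ell=\operatorname{div}F+h+G\nu$ we may take
$$
A\lesssim|F|_r+|\lambda|^{-1/2}|h|_r+|\lambda|^{-\alpha/2}[G]_{2\alpha,r}.\tag{9}
$$
Here $\langle\operatorname{div}F,\zeta\rangle=-\int F\cdot\nabla\zeta$.

**The Poisson equation.** Let $q>d/2$. Let $\alpha\le2-d/q$ be smaller than the exponent $\alpha_0$ belonging to $\varepsilon$. Then
$$
\|\psi\|_\infty+|\nabla\psi|_1\lesssim\|u\|_q+\|\mathfrak d\|_\infty+\|\psi^D\|_{\rm Lip}.\tag{10}
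$$
The $L^\infty$ bound is Stampacchia's classical truncation estimate. For the gradient, move the now bounded Robin term to the right side and add $\psi-\psi^D$ to both sides. Then apply Lemma 3 to $\psi-\psi^D$ with $\lambda=r=1$, using (4) and $[u]_{\alpha,1}\lesssim\|u\|_q$.

**Weighted spaces.** Let $T\le1$. We use three families of norms $\|\cdot\|_t$:

- $\mathsf M$, with $\|\cdot\|_t=|\cdot|_{\sqrt t}$;
- $\mathsf N$, with $\|\cdot\|_t=[\,\cdot\,]_{2\alpha,\sqrt t}$;
- $L^\infty$, with its usual norm.

By covering, each satisfies $\|\cdot\|_s\le\|\cdot\|_t\lesssim(t/s)^{1-\alpha}\|\cdot\|_s$ for $s\le t$. Let $\mathcal C^{p,\beta}$ be the space of continuous functions on $(0,T]$ for which
$$
\sup_tt^{-p}\|h(t)\|_t+\sup_{t/2\le s<t}t^{-p}\Big(\frac t{t-s}\Big)^\beta\|h(t)-h(s)\|_t<\infty .
$$
All constants below are independent of $T$.

**Lemma 4.** Let $K(\tau)$ be a $C^2$ family of operators between two such families of norms, with
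$$\|K^{(i)}(\tau)h\|_t\lesssim\tau^{\sigma-i}\|h\|_t\qquad(0<\tau\le t,\ i=0,1,2).$$
If $p\ge0$, $0\le\beta<1$ and $0<\beta+\sigma<1$, then $h\mapsto(K*h)'$ is bounded from $\mathcal C^{p,\beta}$ to $\mathcal C^{p+\sigma,\beta+\sigma}$.

*Proof.* Let $h$ have norm one. Fix $t$, and estimate on $[t/2,t]$ in the norm $\|\cdot\|_t$. Use a smooth cutoff to write $h=h_1+h_2$, where $h_1$ vanishes after time $t/4$ and $h_2$ vanishes before time $t/8$.

We have $\int\|h_1\|_t\lesssim t^{1+p}$. So the first two derivatives of $K*h_1$ are $O(t^{p+\sigma})$ and $O(t^{p+\sigma-1})$, which suffices.

The function $h_2$, extended by zero, has $\beta$-Hölder seminorm $O(t^{p-\beta})$ on $(-\infty,t]$. Decompose $K=\sum_{l\ge0}K_l$ smoothly on $(0,7t/8]$, with $K_l$ supported in $[\tau_l/4,\tau_l]$ and $\tau_l=2^{-l}t$. Since $K_l'$ and $K_l''$ have integral zero,
$$
\|(K_l*h_2)^{(i)}\|_t\lesssim t^{p-\beta}\tau_l^{\beta+\sigma+1-i},\qquad i=1,2.
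$$
Sum over $l$. For increments of length $\delta$, use $\sum_l\tau_l^{\beta+\sigma}\min(1,\delta/\tau_l)\lesssim\delta^{\beta+\sigma}$. ∎

Put $\gamma=\alpha/2$ and
$$
\mathbb E=\{w:\ w(t)\in V,\ w\in\mathcal C^{\frac12,\frac12+\gamma}(\mathsf M),\ \nabla w\in\mathcal C^{0,\gamma}(\mathsf M)\}.
$$
By (3), $\mathbb E\subset\mathcal C^{\gamma,\gamma}(L^\infty)$. Also $\|\nabla w(t)\|_2^2\lesssim t^{\alpha-1}$, so $\mathbb E\subset L^2(0,T;V)$.

**Proposition 5.** Let $\alpha<\min(\alpha_0,1/2)$. The problem
$$
\partial_t(mw+h)+Lw=\operatorname{div}F+G\nu,\qquad(mw+h)(0)=0,\tag{11}
$$
understood in time-integrated form, has a unique solution in $L^2(0,T;V)$ whenever the right side below is finite, and
$$
\|w\|_{\mathbb E}\lesssim\|h\|_{\mathcal C^{\frac12,\frac12+\gamma}(\mathsf M)}+\|F\|_{\mathcal C^{0,\gamma}(\mathsf M)}+T^\gamma\|G\|_{\mathcal C^{0,0}(\mathsf N)} .
$$

*Proof.* Uniqueness is the usual energy estimate. For $i=0,1$ let
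$$
E_i(\tau)=\frac1{2\pi\mathrm i}\int e^{\lambda\tau}\lambda^{-i}(\lambda m+L)^{-1}d\lambda,
$$
along the boundary of the part of the sector with $|\lambda|\ge1/\tau$. Put $\ell=\operatorname{div}F+G\nu\in L^1(0,T;V^*)$. By Duhamel's formula, $W=E_1*\ell-E_0*h$ solves $(mW)'+LW=\int_0^t\ell-h$ with $W(0)=0$. So it suffices to estimate $w=W'$.

By Lemma 3 and (9) with $r=\sqrt t$, the kernels satisfy the hypothesis of Lemma 4 with these exponents.

| Term | $(p,\beta)$ | $\sigma$ for $w$ | $\sigma$ for $\nabla w$ |
|---|---|---|---|
| $E_1\operatorname{div}F$ | $(0,\gamma)$ | $1/2$ | $0$ |
| $E_0h$ | $(1/2,1/2+\gamma)$ | $0$ | $-1/2$ |
| $E_1(G\nu)$ | $(0,0)$ | $1/2+\gamma$ | $\gamma$ |

Lemma 4 gives the estimate. ∎

## 5. Proof of Theorem 1

We omit the species index where possible.

**Step 1: existence.** Put $m=f'(\cdot,v^0)$, $a^0=a(\cdot,v^0)$ and $L=-\operatorname{div}a^0\nabla$. Choose $\alpha\le1/4$ so small that Proposition 5 applies, $v^0\in C^{2\alpha}$, and (10) holds with exponent $2\alpha$ for $q=\infty$. The last condition gives
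$$
|\nabla\psi|_{\sqrt t}\lesssim t^\gamma\big(\|u\|_\infty+\|\mathfrak d\|_\infty+\|\psi^D\|_{\rm Lip}\big).\tag{12}
$$
By linearity the same holds for differences.

Extend $y^0=v^0-v^D(0)$ to a $C^{2\alpha}$ function on $\mathbb R^d$. Mollify it at scale $\sqrt t$ and multiply by $\chi(\operatorname{dist}(x,D)/\sqrt t)$, where $\chi$ is smooth, zero near $0$, and one on $[1,\infty]$. Since $y^0=0$ on $D$, the result $y^\flat(t)\in V$ satisfies
$$
|\partial_t^i(y^\flat-y^0)|\lesssim t^{\alpha-i},\qquad|\partial_t^i\nabla y^\flat|\lesssim t^{\alpha-\frac12-i},\qquad i=0,1.
$$

To obtain time regularity by Angenent's parameter trick, we solve for $v(\lambda t)$, with $\lambda\le1$ close to $1$. Thus we multiply the flux and the reaction by $\lambda$, and evaluate the data at time $\lambda t$.

Put $v^\flat_\lambda(t)=y^\flat(t)+v^D(\lambda t)$. Since $|1|_{\sqrt t}\lesssim t^{1/2-\gamma}$,
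$$
\|v^\flat_\lambda-v^0\|_{\mathcal C^{\frac12,\frac12+\gamma}(\mathsf M)\,\cap\,\mathcal C^{\gamma,\gamma}(L^\infty)}+\|\nabla v_\lambda^\flat\|_{\mathcal C^{0,\gamma}(\mathsf M)}\lesssim T^\gamma ,
$$
and $v_\lambda^\flat$ is Lipschitz in $\lambda$ in these norms. For $v=v_\lambda^\flat+w$, the equation is (11) with
$$
\begin{aligned}
h&=\big[f(v)-f(v^0)-m(v-v^0)\big]+m(v_\lambda^\flat-v^0),\\
F&=(\lambda a(v)-a^0)\nabla w+\lambda a(v)(\nabla v_\lambda^\flat+z\nabla\psi),\\
G&=\lambda R(\cdot,v,\nabla v,\nabla\psi).
\end{aligned}
$$
Let $w$ range over the unit ball of $\mathbb E$. We estimate the three terms in the norms of Proposition 5.

*The term $h$.* The difference of the brackets at $v$ and $\bar v$ equals $\omega(v-\bar v)$, where
$$\omega=\int_0^1\big[f'(\bar v+\theta(v-\bar v))-m\big]d\theta.$$
Here $\|\omega(t)\|_\infty\lesssim t^\gamma$, and time increments obey $|\Delta\omega|\lesssim|\Delta v|+|\Delta\bar v|$ pointwise. In the product rule for increments, measure the differenced factor in $\mathsf M$ and the other factor in $L^\infty$. This shows that $h$ has norm and Lipschitz constant $O(T^\gamma)$.

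*The term $F$.* The same representation shows that $w\mapsto a(v)-a^0$ and $w\mapsto f(v)-f(v^0)$ are bounded and Lipschitz into $\mathcal C^{\gamma,\gamma}(L^\infty)$. By (12), $F$ has norm and Lipschitz constant $O(T^\gamma+1-\lambda)$.

*The term $G$.* By (H3) and $[FF']_{2\alpha,r}\le|F|_r|F'|_r$, it has norm and Lipschitz constant $O(1)$.

All three terms are also Lipschitz in $\lambda$. For small $T$ and $1-\lambda$, the contraction principle gives a unique fixed point $w_\lambda$ in the unit ball, with
$$
\|w_1\|_{\mathbb E}\lesssim T^\gamma,\qquad\|w_\lambda-w_1\|_{\mathbb E}\lesssim1-\lambda .
$$
By (H3), $R$ grows at most linearly in $\xi$. Hence $v=v_1^\flat+w_1$ is a bounded weak solution. The time $T$ is uniform for initial values in a bounded subset of a Hölder space and for initial times in a bounded interval.

**Step 2: time regularity.** For small $T$, the function $v(\lambda\,\cdot)-v_\lambda^\flat$ lies in the unit ball of $\mathbb E$. It solves the problem with parameter $\lambda$, so it equals $w_\lambda$.

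Let $X_\alpha$ be the space with norm $|w|_1+|\nabla w|_1$. The bound on $w_\lambda-w_1$ shows that the second differences of $s\mapsto v(e^s)$ with step $\delta$ are locally $O(\delta^{1+\gamma})$ in $X_\alpha$. Its dyadic difference quotients therefore converge locally uniformly, and $v\in C^1((0,T);X_\alpha)$. The same bound gives $\|v(\lambda t)-v(t)\|_\infty\lesssim(1-\lambda)t^\gamma$. Thus
$$
\|\partial_tv(t)\|_\infty\lesssim t^{\gamma-1},\qquad|\nabla v(t)|_{\min(1,\sqrt t)}\lesssim1 .\tag{13}
$$
Call a solution on $[0,T]$ *regular* if it is continuous and, for some $\alpha>0$, lies in $C^1((0,T];X_\alpha)$ and satisfies (13). By (3) and (10), regular solutions have property 1.

**Step 3: uniqueness.** Let $\bar v$ be regular, let $v$ be a bounded weak solution, and put $w=v-\bar v$. With $\partial_s\Phi=f$, define
$$
\mathcal H(v|\bar v)=\int_{\bar v}^vf'(s)(s-\bar v)\,ds=uw-\Phi(v)+\Phi(\bar v)\asymp w^2 .
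$$
We use the convexity argument of Alt and Luckhaus. For increments $\Delta$ from time $t-\delta$ to time $t$, convexity of $\Phi$ gives
$$
\Delta\mathcal H\le w(t)\,\Delta u-u(t-\delta)\,\Delta\bar v+\Delta\Phi(\bar v).
$$
Extend both solutions by $v^0$ to negative times, integrate, divide by $\delta$ and let $\delta\to0$. This is allowed because $\partial_t\bar v\in L^1(0,T;L^\infty)$. For a.e. $\tau$,
$$
\begin{aligned}
\int_\Omega\mathcal H(\tau)&\le\int_0^\tau\langle\partial_tu,w\rangle-\int_0^\tau\!\!\int_\Omega(u-\bar u)\,\partial_t\bar v\\
&\le\int_0^\tau\langle\partial_t(u-\bar u),w\rangle+C\int_0^\tau\|\partial_t\bar v\|_\infty\|w\|_2^2 .
\end{aligned}
$$
The second line uses $|u-\bar u-f'(\bar v)w|\lesssim w^2$.

Subtract the two equations and sum over the species. Since $\|\nabla(\psi-\bar\psi)\|_2\lesssim\|w\|_2$, (H2) and (H3) give
$$
\sum_k\langle\partial_t(u_k-\bar u_k),w_k\rangle\le-c\|\nabla w\|_2^2+C\int(1+|\bar\xi|^2)|w|^2d\nu .
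$$
Apply Lemma 1 with $\rho=\min(\sqrt t,\rho_0)$, where $\rho_0$ is small. By (10) and (13), the last term is at most $c\|\nabla w\|_2^2+C(1+t^{\alpha-1})\|w\|_2^2$. Gronwall's lemma gives $w=0$.

Regular solutions can therefore be glued along overlapping intervals. This defines the maximal regular solution on $[0,T^*)$.

**Step 4: continuation.** Suppose $|v|\le M$ on $[t_0-t_1,t_0]\subset(0,T^*)$. We claim that
$$
\|v(t_0)\|_{C^\sigma}\le C,\tag{14}
$$
where $\sigma$ and $C$ depend only on $M$, $t_1$ and bounds for the data.

Test the equations with $(v_k-v_k^D)\chi^2$, where $\chi(x)$ is a cutoff for $B_\rho\subset B_{2\rho}$. Sum over $k$ and integrate over a time interval of length $\rho^2$. The time term is $\partial_t\mathcal H(v_k|v_k^D)+O(1)$. By (10) and $|R_k|\lesssim1+|\xi|$, we obtain $\iint_{Q_\rho}|\nabla v|^2\lesssim\rho^d$.

Each $v_k$ solves (5) with $\ell=\operatorname{div}(z_ka_k\nabla\psi)+R_k\nu$. By (4),
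$$
\|\ell\|_{x,\rho}\lesssim\|\nabla\psi\|_{L^2(\Omega_\rho)}+\rho\|\nabla v\|_{L^2(\Omega_\rho)}+\rho^{d/2}.
$$
So (6) holds, and Lemma 2(b) gives (14).

If $T^*<\infty$ and $v$ were bounded, (14) and Step 1 would extend $v$ beyond $T^*$. This proves property 3. Property 2 follows from property 3 and Step 3. ∎

## 6. An integral bound prevents blow-up

From now on (S) and (G) hold, and $m,g$ denote the profiles in (S).

**Proposition 6.** In any dimension and for any $\kappa$, if $T^*<\infty$, then $\sup_{t<T^*}\|u(t)\|_q=\infty$ for every $q>d/2$.

We first record three pointwise facts. Put $\zeta_l=\Gamma(v_l)-\Gamma(v_l^D)\in V_l$ and $Y_l=\int_{-\infty}^{v_l}f_l'\Gamma\,ds-u_l\Gamma(v_l^D)$. Then
$$
\begin{aligned}
\zeta_l\,\partial_tu_l&=\partial_tY_l+u_l\,\partial_t\Gamma(v_l^D),\\
-j_l\cdot\nabla\zeta_l&\ge c|j_l|^2-C|j_l|\big(1+g(v_l)|\nabla\psi|\big),\\
R_l\zeta_l&\lesssim(U+J)\Gamma(v_l)+U^2 .
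\end{aligned}\tag{15}
$$
For the last line, note that $\zeta_l<0$ forces $n_l\le C$, and hence $-R_l\lesssim U^2$.

*Proof of Proposition 6.* Let $I=[t_0-t_1,t_0]\subset(0,T^*)$. Constants may depend on $t_1$, on $K_0$ below, and on bounds for the data on $I$. They do not depend on $M$.

**Claim A.** *Suppose $\|u\|_q\le K_0$ and $\max_lv_l\le M$ on $I$, and $v_k(t_0,x_0)\ge M-\frac12$ for some $k$ and $x_0$. Then $M\le C$.*

Assume $M$ is large. Let $H=1$ in case (B) and $H=M/2$ otherwise, and put $A=Hg(M)$. On $[M-H,M]$ we have $m\asymp m(M)$ and $g\asymp g(M)$. On $(-\infty,M]$ we have $n\lesssim Hm(M)\le A$ and $g+\Gamma\lesssim A$.

Use the time variable $\tau=t\,g(M)/m(M)$. Since $g\ge m$, the interval $I$ has $\tau$-length at least $t_1$. Cylinders below refer to $\tau$.

Test with $\zeta_l\chi^2$, with $\chi$ as in Step 4, and sum over $l$. We have $|Y_l|\,g(M)/m(M)\lesssim A^2$. So (10) and (15) give
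$$
\iint_{Q_\rho}J^2\,dx\,d\tau\lesssim A^2\rho^d .\tag{16}
$$

Now put $y=(v_k-M+H)/H\le1$ and divide the $k$-th equation by $A$. On $\{y>0\}$, the function $y$ is a subsolution of (5) with capacity $f_k'/m(M)\asymp1$ and uniformly elliptic matrix $a_k/g(M)$. Its source is
$$
\ell=\operatorname{div}F+C(1+J/A)\nu,\qquad|F|\lesssim|\nabla\psi| .
$$
Also $y\le0$ on $D_k$. By (4), (10) and (16), condition (6) holds with $K=Cr^\alpha$. Lemma 2(a) gives
$$
\frac12\le y(t_0,x_0)\le C\Big(r^{-d}\sup_I|\{y>0\}|\Big)^{1/2}+Cr^\alpha\le\frac{Cr^{-d/2}}{n(M/2)^{1/2}}+Cr^\alpha .
$$
Fix $r$ small enough that $Cr^\alpha\le1/4$. This bounds $M$.

**Claim B.** *Suppose $\max_lv_l\le K_0$, $\|(-v_k)_+\|_1\le K_0$ and $v_k\ge-M$ on $I$, and $v_k(t_0,x_0)\le-M+\frac12$. Then $M\le C$.*

Now (G) gives $-R_k\lesssim e^{v_k}$. Put $y=-v_k-M+1$ and multiply the equation by $-e^M$. On $\{y>0\}$ we obtain a uniformly parabolic inequality with source $\operatorname{div}F+C\nu$, where $|F|\lesssim|\nabla\psi|$. Since $|\{y>0\}|\le K_0/(M-1)$, we conclude as in Claim A.

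**The $L^1$ bound needed in Claim B.** We use a logarithmic estimate, as in [GG2, JN]. Suppose $v$ is bounded above. Take $K\ge\sup|v^D|$, and put
$$
w=(-v_k-K)_+,\qquad B=\int_0^wf_k'(x,-K-s)(e^s-1)\,ds .
$$
Then $w-1\lesssim B\lesssim w$. Test with $1-e^w$. Since $g(v_k)e^w$ is constant on $\{w>0\}$,
$$
\frac d{dt}\int B+c\|\nabla w\|_2^2\le C(1+\|\nabla\psi\|_2^2)\le C .\tag{17}
$$

Finally, suppose $T^*<\infty$ and $\|u\|_q$ is bounded. Apply Claim A at times where $\max_lv_l$ reaches its running maximum. This bounds $v$ above. Then (17) and Claim B bound $v$ below, contradicting Theorem 1. ∎

## 7. Free energy and global existence

### 7.1 The energy inequality

Let $\psi^e$ solve the Poisson equation with $u=0$. Put $\tilde v_k=v_k^D-z_k(\psi^e-\psi^D)$ and $\varphi_k^D=v_k^D+z_k\psi^D$. By (10), $\tilde v$ and $\partial_t\tilde v$ are bounded in terms of the data. Define
$$
\mathcal E=\sum_k\int\mathcal H_k(v_k|\tilde v_k)+\tfrac12\langle P(\psi-\psi^e),\psi-\psi^e\rangle,\qquad\mathcal D=\sum_k\int g(v_k)|\nabla\varphi_k|^2 .
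$$
Let $S_0=1+\max_k(v_k)_++\sup|v^D|$, with the supremum taken over the time interval considered. By (S), $\int US_0\lesssim1+\mathcal E$. For $t>0$,
$$
\mathcal E'=\sum_k\int\partial_tu_k\,(\varphi_k-\varphi_k^D)-\sum_k\int\big(u_k-f_k(\tilde v_k)\big)\partial_t\tilde v_k .
$$
Since $D_k\subset\hat D$, the function $\varphi_k-\varphi_k^D$ lies in $V_k$ and is an admissible test function.

The reactions contribute $\int R(s-b)\,d\nu$, where $s=v_1+v_2$ and $b=v_1^D+v_2^D$. Note that $n_1n_2\lesssim e^s$.

- Off $\Sigma$, where $R\ge0$, we have $R(s-b)\le2(CU+\kappa J)S_0$.
- Off $\Sigma$, where $R<0$, we have $R(s-b)\lesssim Ue^s(b-s)_+\lesssim U$.
- On $\Sigma$, $R(s-b)$ is nonpositive if $|s|>|b|$, and bounded otherwise.

Using $g(v_k)\lesssim U$ and Young's inequality, we obtain
$$
\mathcal E'+c_1\mathcal D\le C\int US_0+C_1\kappa^2\sum_k\int g(v_k)S_0^2 .\tag{18}
$$
Here and below, $c_1$ and $C_1$ denote constants depending only on the geometry, $\varepsilon$ and (S).

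**Proof of Theorem 2(a),(b).** In cases (F) and (F′) we have $US_0\asymp S_0^{5/2}\asymp U^{5/3}$. In case (F′) we also have $g(v_k)S_0^2\lesssim S_0^{5/2}$. So in both (a) and (b), (18) gives $\mathcal E'\lesssim1+\mathcal E$. Hence $\|u\|_{5/3}$ stays bounded on finite time intervals. Since $5/3>d/2$, Proposition 6 gives $T^*=\infty$. ∎

### 7.2 Coercivity of the dissipation

For homogeneous materials one expands the squares in $\mathcal D$, and the Poisson equation gives the cross term a sign. That sign is lost in a heterostructure.

We instead split the domain. Where one species dominates, the charge has a sign. Where neither dominates, we use $v_1+v_2=\varphi_1+\varphi_2$.

**Lemma 7.** Consider an ohmic bipolar device in case (F) or (B). Put
$$
S=\max(v_1,v_2,\Theta,M),\qquad\Theta=\begin{cases}(1-\eta)(v_1+v_2)&\text{in case (F)},\\ \frac12(v_1+v_2)+\frac1\eta&\text{in case (B)}.\end{cases}
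$$
Let $\eta$ be small, depending only on (S), and let $M$ be large, depending also on $\sup|v^D|$. Then $S=M$ on $\hat D$, $S_0\le3S$, and
$$
\int g(S)|\nabla S|^2\le C_1\mathcal D+C\int\Gamma(S)\,d\nu .
$$

*Proof.* Let $h=(\Gamma(v_1)-K\Gamma(v_2)-K')_+$, with $K'\ge K$. We have $1+\Gamma\asymp(1+n)^{5/3}$ in case (F), and $\Gamma=n$ in case (B). So we can fix $K$, depending only on (S), such that $u_1\ge u_2$ on $\{h>0\}$. Then fix $K'$ such that $h=0$ on $\hat D$.

Testing the Poisson equation with $h$ gives $\int\varepsilon\nabla\psi\cdot\nabla h\ge-C\int h\,d\nu$. On $\{h>0\}$,
$$
\nabla h=g(v_1)\nabla\varphi_1-Kg(v_2)\nabla\varphi_2-\big(g(v_1)+Kg(v_2)\big)\nabla\psi .
$$
Young's inequality therefore bounds $\int_{\{h>0\}}g(v_1)|\nabla\psi|^2$ by $C_1\mathcal D+C\int h\,d\nu$. Since $v_1=\varphi_1-\psi$,
$$
\int_{\{h>0\}}g(v_1)|\nabla v_1|^2\le C_1\mathcal D+C\int\Gamma(S)\,d\nu .\tag{19}
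$$

On $\{S=v_1>M\}$ we have $v_2\le\eta v_1/(1-\eta)$ in case (F), and $v_2\le v_1-2/\eta$ in case (B). For small $\eta$ and large $M$ this implies $h>0$, so (19) applies. The set $\{S=v_2>M\}$ is symmetric.

On $\{S=\Theta>M\}$ both $v_k$ are at least $\eta S$ in case (F), and at least $S-2/\eta$ in case (B). Thus $g(S)\le C_1\min_kg(v_k)$ there, while $|\nabla S|\le|\nabla\varphi_1|+|\nabla\varphi_2|$.

On $\{S=M\}$ the gradient of $S$ vanishes almost everywhere. ∎

**Proof of Theorem 3.** Apply the Poincaré and trace inequalities to $S^{7/4}-M^{7/4}$. By Lemma 7,
$$\int S^{7/2}d\nu\le C_1\mathcal D+C\int S^{5/2}d\nu.$$
Young's inequality then gives $\int S^{7/2}d\nu\le C_1\mathcal D+C$. Moreover,
$$
\mathcal E+\int US_0\lesssim\int S^{5/2}+\|U\|_2^2\lesssim\int S^3,\qquad g(v_k)S_0^2\le C_1S^{7/2}.
$$
So (18) yields
$$
\mathcal E'+\mathcal E+(c_1-C_1\kappa^2)\int S^{7/2}\le C\int S^3 .
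$$
Choose $\kappa_0$ with $C_1\kappa_0^2=c_1/2$. Then $\mathcal E'+\mathcal E\le C$, with $C$ independent of $t$ and $v^0$. By Proposition 6, $T^*=\infty$. Also $\|u(t)\|_{5/3}$ is bounded, and its upper limit as $t\to\infty$ is bounded independently of $v^0$.

Claim A, applied at running maxima, shows that $M_\infty=\limsup_{t\to\infty}\max_{k,x}v_k$ is finite. Apply it again at late times with $M=M_\infty+\frac14$. This bounds $M_\infty$ independently of $v^0$.

Since $D_k\ne\emptyset$, Poincaré's inequality improves (17) to $\frac d{dt}\int B+c\int B\le C$. At late times $C$ is independent of $v^0$. The same two applications of Claim B now bound $\limsup\|v(t)\|_\infty$ independently of $v^0$. Estimate (14) completes the proof. ∎

**Proof of Theorem 2(c).** Suppose $T^*<\infty$. Put $W=e^{S/2}$ and $A=\|W\|_2^2$, so that $W^2\asymp U$. Lemmas 7 and 1 give $\|W\|_{H^1}^2\lesssim\mathcal D+A$. Jensen's inequality gives $A+A\log_+A\lesssim1+\mathcal E$.

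We have $S\le\log_+(W^2/A)+\log_+A$. In two dimensions $\|W\|_3^3\lesssim A\|W\|_{H^1}$. Hence, for every $\delta>0$,
$$
\int W^2S^2\le CA^{-1/2}\|W\|_3^3+CA\log_+^2A\le\delta\mathcal D+C_\delta(1+\mathcal E)\log(2+\mathcal E).
$$
By (18), $\mathcal E'+c\mathcal D\lesssim(1+\mathcal E)\log(2+\mathcal E)$. So $\mathcal E$ is bounded and $\|W\|_{H^1}^2$ is integrable on $[T^*/2,T^*)$.

Choose $q>1$ so close to $1$ that (10) holds with $\alpha=2-2/q$. The Gagliardo–Nirenberg inequality gives
$$
|\nabla\psi|_1\lesssim1+\|W\|_{2q}^2\lesssim1+\|W\|_{H^1}^\alpha .
$$
Let $Y=C+\sum_l\int Y_l$, with $C$ so large that $Y\asymp\|U\|_2^2$. Test with $\zeta_l$ and use (15), together with $|\nabla U|\lesssim J+U|\nabla\psi|$. This gives
$$
Y'+c\|\nabla U\|_2^2\lesssim\int(1+|\nabla\psi|^2)\,U^2d\nu .
$$
Apply Lemma 1 with $\rho^\alpha=c/(1+|\nabla\psi|_1)$, where $c$ is small. We obtain
$$
Y'\lesssim(1+|\nabla\psi|_1)^{2/\alpha}\,Y\lesssim(1+\|W\|_{H^1}^2)\,Y .
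$$
Thus $\|u\|_2$ is bounded, contradicting Proposition 6. ∎
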